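\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbf{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Un}{\mathrm{U}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mp}{\mathrm{Mp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
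\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Bessel and Fourier--Jacobi models of big theta lifts]{Bessel and Fourier--Jacobi models of big theta lifts and a multiplicity one theorem for the Weil representation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{11F27, 11F70, 22E50}
\keywords{Theta correspondence, multiplicity one, invariant distributions.}

\begin{document}

\begin{abstract}
Let $(\Un(V\oplus L),\Un(W))$ be an orthogonal--symplectic or unitary dual pair over a $p$-adic field, with $L$ a line. We restrict its Weil representation to $\Un(V)\times \Un(W)$ and show that every irreducible representation occurs at most once as a quotient, whatever the dimensions of $V$ and $W$. We then deduce that Bessel and Fourier--Jacobi models of any corank remain unique when one of the two irreducible representations is replaced by an arbitrary, possibly reducible, big theta lift.
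\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Multiplicity one theorems allow a period of automorphic forms to be factored into local pieces and compared with an $L$-function. For classical groups over a $p$-adic field, the basic results are the uniqueness of Bessel models, due to Aizenbud, Gourevitch, Rallis and Schiffmann \cite{AGRS}, and the uniqueness of Fourier--Jacobi models, due to Sun \cite{SunFJ}. Gan, Gross and Prasad \cite{GGP} extended both to arbitrary corank. A third theorem of this kind says that the irreducible quotients of the Weil representation of a dual pair occur with multiplicity one. It was proved by Waldspurger \cite{Wal} in odd residue characteristic and by Li, Sun and Tian \cite{LST} in general. The two families of models are exchanged by the theta correspondence, through a see-saw identity. That identity, however, involves the big theta lift $\Theta(\pi)$, to which the uniqueness theorems apply only if it is irreducible. Chen and Zou \cite{CZ} showed that this is generically the case, but $\Theta(\pi)$ can be reducible even for tempered $\pi$ (\textit{cf}. Hanzer \cite{Hanzer}).

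This leaves the question of whether uniqueness holds for $\Theta(\pi)$ itself. The same question comes up in the relative Langlands program. The symplectic spaces underlying the see-saw form an infinite family in Knop's list \cite{Knop} of multiplicity free symplectic representations, and local multiplicity one is part of the motivation for singling out such spaces (\textit{cf}. \cite[Remark 1.2.2]{BZSV} and \cite{MWZ}). For general linear groups, the question was recently answered by Chen, Sun and Weng over all local fields of characteristic zero (\textit{cf}. \cite[Theorem C, families II and III]{Weng}). There the symplectic space has an invariant polarization, and the Weil representation is a space of functions on matrices. For orthogonal, symplectic and unitary groups there is in general no such polarization and, as far as we know, the question has remained open. In this article, we answer it for these groups, in all ranks and for all irreducible $\pi$, over every non-archimedean local field of characteristic zero.

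\subsection{On the quotients of the Weil representation}

Let $F$ be such a field and let $E$ be either $F$ or a quadratic field extension of $F$. Let $V$ be a Hermitian space and $W$ a skew-Hermitian space over $E$. When $E=F$, these are a quadratic and a symplectic space. We write $G(V)$ and $G(W)$ for their isometry groups, with the symplectic group replaced by its metaplectic cover, and $\Omega_{V,W}$ for the Weil representation of $G(V)\times G(W)$. Let $L$ be a Hermitian line. Our first main result is the following.

\begin{theorem}[Theorem \ref{thm:weil}]\label{intro:weil}
For all irreducible representations $\pi$ of $G(V)$ and $\sigma$ of $G(W)$,
\[\dim \Hom_{G(V)\times G(W)}(\Omega_{V\oplus L,W},\pi\boxtimes\sigma)\leq 1.\]
\end{theorem}

There is no condition on the dimensions or Witt indices of $V$ and $W$, nor on the residue characteristic. The space in the theorem is the common value of the two sides of the see-saw identity
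\[\Hom_{G(V)}(\Theta_{V\oplus L}(\sigma),\pi)\simeq \Hom_{G(W)}(\Theta_W(\pi)\otimes\Omega_{L,W},\sigma).\]
The bound therefore follows from \cite{AGRS} and \cite{SunFJ} if one of these two big theta lifts is irreducible. If one of them is known to be a quotient of a standard module, one can also appeal to multiplicity bounds for standard modules, such as those of \cite{MW}. Our proof needs no information on the structure of either lift.

\subsection{A symmetry of invariant distributions}

We deduce Theorem \ref{intro:weil} by the method of Gelfand and Kazhdan from a statement about distributions. Let $G=\Un(V)\times\Un(W)$ and let $\breve G\supset G$ be the extension of index two introduced by M{\oe}glin, Vign\'eras and Waldspurger, which is recalled in \S\ref{sss:extended}.

\begin{theorem}[Theorem \ref{thm:dist} and Corollary \ref{cor:dist}]\label{intro:dist}
Every $G$-invariant distribution on $\Hom_E(V,W)\times V$, or on $\Hom_E(V,W)\times W$, is $\breve G$-invariant.
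\end{theorem}

Without the second factor, this is the statement behind \cite{LST}, and it holds because every $G$-orbit in $\Hom_E(V,W)$ is $\breve G$-stable. With the extra vector we follow instead the strategy of \cite{AGRS}, which combines descent, rank one deformations and a partial Fourier transform. These tools are also used in \cite{Weng}.

Let us describe the steps. Suppose that there is a non-zero distribution on $\Hom_E(V,W)\times V$ on which $\breve G$ acts through the sign character of $\breve G/G$. Induction and the theorem of \cite{AGRS} show that it is supported on pairs $(x,v)$ with $x$ nilpotent. Such an $x$ and its adjoint define a nilpotent operator on $V\oplus W$, and hence a grading $V=\bigoplus_i V_i$ by $\mathfrak{sl}_2$-weights. The main new point is Proposition \ref{prop:key}: if the deformation of $x$ by the rank one operator attached to $v$ is tangent to the orbit of $x$, then $v$ has no component of negative weight. Applied to the distribution and to its partial Fourier transform, this reduces the problem to $V_0$, where a compact group of symmetries gives a contradiction. Compactness matters here, because the stabilizer of $x$ need not be unimodular, in contrast with the centralizers that occur in \cite{AGRS}.

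\subsection{Uniqueness of models for big theta lifts}

Let $X_0\subset X$ be a pair of Hermitian or skew-Hermitian spaces as in \cite{GGP}. For representations $A$ of $G(X)$ and $B$ of $G(X_0)$ of finite length, denote by $m(A,B)$ the dimension of the space of Bessel or Fourier--Jacobi functionals on $A\otimes B$ (see \S\ref{ss:models}). Our second main result is the following.

\begin{theorem}[Theorem \ref{thm:models}]\label{intro:models}
Suppose that one of $A$ and $B$ is irreducible, and that the other is the big theta lift of an irreducible representation, for a dual pair of any size. Then $m(A,B)\leq 1$.
\end{theorem}

In Corollary \ref{cor:factors} we deduce that at most one composition factor of a big theta lift has a model with respect to a given compact representation. In Corollary \ref{cor:SO} we give ranges in which orthogonal groups can be replaced by special orthogonal ones. This applies, for instance, to the strongly tempered family on $\SO_{2m+1}\times\Sp_{2k}$ in \cite[Table 25, Model 3]{MWZ}. We do not treat archimedean fields, nor the case where both $A$ and $B$ are reducible.

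\subsection{Structure of the article}
Section 2 fixes the notation and recalls the results on distributions that we use. In Section 3, we deduce Theorem \ref{intro:weil} from Theorem \ref{intro:dist}, whose proof is given in Section 4. Finally, Section 5 contains the application to Bessel and Fourier--Jacobi models.

\section{Notation}

The fields $F$ and $E$ are as in the introduction. We write $z\mapsto\bar z$ for the generator of $\mathrm{Gal}(E/F)$ and $E^1$ for the compact group $\{z\in E: z\bar z=1\}$. Note that $\bar z\in E^1z$ for all $z\in E$. We fix a non-trivial character $\psi$ of $F$. Representations are smooth and complex, and $\pi^\vee$ is the contragredient of $\pi$.

\subsection{Groups}

\subsubsection{Definitions}

For $\varepsilon=\pm1$, an $\varepsilon$-Hermitian space is a finite dimensional $E$-vector space $X$ with a non-degenerate form $\la\,,\,\ra$, linear in the first variable, such that $\la u',u\ra=\varepsilon\overline{\la u,u'\ra}$. Its isometry group is $\Un(X)$, with Lie algebra $\fu(X)$. We put $G(X)=\Un(X)$, unless $X$ is symplectic, in which case $G(X)$ is the metaplectic double cover $\Mp(X)$. The hyperbolic plane is denoted by $\HH$.

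Throughout, $V$ is Hermitian and $W$ is skew-Hermitian. The adjoint $x^*\in\Hom_E(W,V)$ of $x\in\Hom_E(V,W)$ is defined by the first of the two equivalent identities
\begin{equation}\label{eq:adjoint}
\la xv,w\ra=\la v,x^*w\ra,\qquad \la x^*w,v\ra=-\la w,xv\ra .
\end{equation}
Thus $x^*x\in\fu(V)$ and $xx^*\in\fu(W)$. We call $x$ nilpotent if $x^*x$ is, and we let $\cN$ be the closed set of nilpotent elements.

\subsubsection{The extended groups}\label{sss:extended}

Following \cite[Ch. 4]{MVW}, let $\breve\Un(X)$ be the group of pairs $(g,\delta)$ such that either $\delta=1$ and $g\in\Un(X)$, or $\delta=-1$ and $g$ is a conjugate-linear automorphism of $X$ with $\la gu,gu'\ra=\la u',u\ra$. It contains $\Un(X)$ with index two, and acts on $X$ by $u\mapsto gu$ and on $\fu(X)$ by $Y\mapsto\delta gYg^{-1}$. We put
\[G=\Un(V)\times\Un(W),\qquad \breve G=\{(g,g',\delta): (g,\delta)\in\breve\Un(V),\ (g',\delta)\in\breve\Un(W)\}.\]
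An element $\gamma=(g,g',\delta)$ acts on $V$, on $W$, and on $\Hom_E(V,W)$ by $\gamma x=g'xg^{-1}$. By \eqref{eq:adjoint},
\begin{equation}\label{eq:equiv}
(\gamma x)^*=\delta\, g\,x^*g'^{-1},
\end{equation}
so the map $x\mapsto x^*x$ is equivariant.

\subsection{The Weil representation}\label{ss:weil}

The form $\tr_{E/F}\tr(x^*y)$ makes $\Hom_E(V,W)$ a symplectic $F$-space. By \eqref{eq:equiv}, the element $(g,g',\delta)$ multiplies this form by $\delta$. Let $\widetilde\Un(V)$ and $\widetilde\Un(W)$ be the pullbacks of the double cover $\Mp(\Hom_E(V,W))$ to $\Un(V)$ and $\Un(W)$. We restrict the Weil representation attached to $\psi$ to $\widetilde\Un(V)\times\widetilde\Un(W)$. After a twist by a character, it becomes a representation $\Omega_{V,W}$ of $G(V)\times G(W)$. We use the twists given by Kudla's splittings \cite{KuSplit}, with any choice of splitting characters. For compatible choices,
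\begin{equation}\label{eq:tensor}
\Omega_{V\oplus L,W}|_{G(V)\times G(W)}\simeq\Omega_{V,W}\otimes\Omega_{L,W}.
\end{equation}

\begin{definition}
Let $\pi$ be an irreducible representation of $G(V)$. Its big theta lift is the representation $\Theta_W(\pi)$ of $G(W)$ for which $\pi\boxtimes\Theta_W(\pi)$ is the largest $\pi$-isotypic quotient of $\Omega_{V,W}$. One defines $\Theta_V(\sigma)$ in the same way for an irreducible representation $\sigma$ of $G(W)$.
\end{definition}

Big theta lifts have finite length (\textit{cf}. \cite{KuLocal} and \cite[Ch. 3]{MVW}).

Conjugation by $\gamma\in\breve G\smallsetminus G$ is an automorphism of $\Sp(\Hom_E(V,W))$. It lifts uniquely to an automorphism $g\mapsto g^\gamma$ of the metaplectic group, and so acts on $\widetilde\Un(V)$ and $\widetilde\Un(W)$.

\begin{theorem}[{\cite[Ch. 4]{MVW}, \cite{SunDual}}]\label{thm:MVW}
The twist by $\gamma$ of an irreducible genuine representation of $\widetilde\Un(V)$ or $\widetilde\Un(W)$ is isomorphic to its contragredient.
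\end{theorem}

\subsection{Distributions}

All spaces below are locally compact and totally disconnected, and a distribution on $Z$ is a linear form on $C_c^\infty(Z)$. Let $\breve K$ be one of the groups $\breve\Un(X)$, or a fibre product of such groups over $\delta$, and let $K$ be the kernel of $\delta$. The group $\breve K$ is unimodular. If it acts on $Z$, we denote by $\cD(Z)^-$ the space of distributions on which it acts through $\delta$. Then $\cD(Z)^-=0$ if and only if every $K$-invariant distribution on $Z$ is $\breve K$-invariant. By extension by zero, this property passes to closed $\breve K$-stable subsets.

\begin{lemma}\label{lem:tools}\leavevmode
\begin{enumerate}
\item Let $q:Z\to Z'$ be continuous and constant on $\breve K$-orbits. If $\cD(q^{-1}(z'))^-=0$ for all $z'\in Z'$, then $\cD(Z)^-=0$.
\item Let $\breve K_0$ be a closed subgroup and let $Z\to\breve K/\breve K_0$ be a continuous equivariant map, with fibre $Z_0$ over the base point. There is an isomorphism $T\mapsto T_0$ from $\cD(Z)^-$ onto the space of distributions on $Z_0$ on which $\breve K_0$ acts through $\delta\Delta$. Here $\Delta$ is a continuous positive character, which is trivial if $\breve K_0$ is unimodular. We have $\supp (T_0)=Z_0\cap\supp (T)$. If $\breve K$ acts on $Z_0$ and $Z=\breve K/\breve K_0\times Z_0$, the isomorphism commutes with every $\breve K$-equivariant endomorphism of $C_c^\infty(Z_0)$.
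\item If $\cD(Z_i)^-=0$ for $\breve K_i$, $i=1,2$, then $\cD(Z_1\times Z_2)^-=0$ for the fibre product of $\breve K_1$ and $\breve K_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are Bernstein's localization principle and Frobenius descent \cite[\S\S 1.4--1.5]{Ber}. For (3), let $T$ be invariant under $K_1\times K_2$. For fixed $f_2$, the distribution $f_1\mapsto T(f_1\otimes f_2)$ is $K_1$-invariant, hence $\breve K_1$-invariant. The same holds in the second variable, so $T$ is invariant under $\breve K_1\times\breve K_2$.
\end{proof}

We use the theorem of Aizenbud, Gourevitch, Rallis and Schiffmann in its Lie algebra form.

\begin{theorem}[{\cite[\S\S 5--6]{AGRS}}]\label{thm:AGRS}
For every Hermitian space $V$ we have $\cD(\fu(V)\times V)^-=0$, with respect to $\breve\Un(V)$.
\end{theorem}

In \textit{loc.cit.}, the element $(g,\delta)$ acts on $V$ by $\delta g$. This makes no difference, since $-1\in\Un(V)$.

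\section{On the multiplicity of quotients of the Weil representation}

\subsection{Invariant distributions}

The following theorem is proved in Section \ref{sec:proof}.

\begin{theorem}\label{thm:dist}
For all $V$ and $W$ we have $\cD(\Hom_E(V,W)\times V)^-=0$, with respect to $\breve G$.
\end{theorem}

Write $L=Ee$ and $V^+=V\oplus L$, and let $\breve G^+$ be the group attached to $(V^+,W)$. The stabilizer of $e$ in $\breve G^+$ is $\breve G$. The map $x\mapsto(x|_V,xe)$ is a $\breve G$-equivariant isomorphism
\[\WW:=\Hom_E(V^+,W)\simeq\Hom_E(V,W)\times W.\]

\begin{corollary}\label{cor:dist}
We have $\cD(\WW)^-=0$, with respect to $\breve G$.
\end{corollary}

\begin{proof}
The set $\Sigma=\{v\in V^+:\la v,v\ra=\la e,e\ra\}$ is closed and $\breve G^+$-stable. By Witt's theorem, it is isomorphic to $\breve G^+/\breve G$. Lemma \ref{lem:tools}(2) identifies $\cD(\WW)^-$ with the space $\cD(\WW\times\Sigma)^-$ for $\breve G^+$. The latter vanishes by Theorem \ref{thm:dist} for $(V^+,W)$.
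\end{proof}

\subsection{Multiplicity one}

We now apply the Gelfand--Kazhdan method, much as in \cite{Wal} and \cite{LST}; a general version with coefficients is given in \cite{CSW}. Let $\omega$ be the Weil representation of the semidirect product of $\Mp(\WW)$ with the Heisenberg group $\WW\times F$. Let $\omega^\vee$ be its contragredient, which is the Weil representation attached to $\psi^{-1}$. For $z\in\WW$ we write $\omega(z)$ for $\omega(z,0)$. The map
\[c:\omega\otimes\omega^\vee\longrightarrow C_c^\infty(\WW),\qquad c(\phi\otimes\phi')(z)=\la\omega(z)\phi,\phi'\ra,\]
is $\Sp(\WW)$-equivariant. It is bijective, since in a Schr\"odinger model it is a linear change of variables followed by a partial Fourier transform.

\begin{lemma}\label{lem:flip}
Let $\gamma\in\breve G\smallsetminus G$. There are linear maps $\alpha,\alpha':\omega\to\omega^\vee$, with $\alpha$ bijective, such that
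\begin{enumerate}
\item $\alpha\,\omega(g)=\omega^\vee(g^\gamma)\,\alpha$ for all $g\in\Mp(\WW)$;
\item $c(\phi_1\otimes\alpha\phi_2)(-\gamma z)=c(\phi_2\otimes\alpha'\phi_1)(z)$ for all $\phi_1,\phi_2\in\omega$ and $z\in\WW$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\gamma$ changes the sign of the symplectic form, $(z,t)\mapsto(\gamma z,-t)$ is an automorphism of the Heisenberg group. By the Stone--von Neumann theorem, there is a linear bijection $\alpha$ with $\alpha\,\omega(z)=\omega^\vee(\gamma z)\,\alpha$. The operators $\alpha\,\omega(g)\alpha^{-1}$ and $\omega^\vee(g^\gamma)$ normalize the action of the Heisenberg group in the same way, so they differ by a character of $\Mp(\WW)$. We may assume $\WW\neq0$. Then $\Mp(\WW)$ is perfect and (1) follows.

Define $\alpha'$ by $\la\phi_2,\alpha'\phi_1\ra=\la\phi_1,\alpha\phi_2\ra$. Then
\[\la\omega(-\gamma z)\phi_1,\alpha\phi_2\ra=\la\phi_1,\omega^\vee(\gamma z)\alpha\phi_2\ra=\la\phi_1,\alpha\,\omega(z)\phi_2\ra=\la\omega(z)\phi_2,\alpha'\phi_1\ra,\]
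which is (2).
\end{proof}

\begin{theorem}\label{thm:weil}
For all irreducible representations $\pi$ of $G(V)$ and $\sigma$ of $G(W)$,
\[\dim \Hom_{G(V)\times G(W)}(\Omega_{V^+,W},\pi\boxtimes\sigma)\leq 1.\]
\end{theorem}

\begin{proof}
Put $\widetilde G=\widetilde\Un(V)\times\widetilde\Un(W)$, where both covers are now pulled back from $\Mp(\WW)$. After undoing the twist of \S\ref{ss:weil}, we have to show that $\dim\Hom_{\widetilde G}(\omega,\Pi)\leq1$ for every irreducible representation $\Pi$ of $\widetilde G$. We may assume that this space is non-zero.

Fix $\gamma\in\breve G\smallsetminus G$. Apply Theorem \ref{thm:MVW} to the pair $(V,W)$ for the first factor of $\Pi$, and to $(V^+,W)$ for the second. Together with Lemma \ref{lem:flip}(1), it shows that there is a non-zero $\ell'\in\Hom_{\widetilde G}(\omega^\vee,\Pi^\vee)$, which we fix.

Let $\ell\in\Hom_{\widetilde G}(\omega,\Pi)$ be non-zero. The formula $T(c(\phi\otimes\phi'))=\la\ell\phi,\ell'\phi'\ra$ defines a $G$-invariant distribution $T$ on $\WW$. It is invariant under $\gamma$ by Corollary \ref{cor:dist}, and under $z\mapsto -z$ because $-1\in\Un(W)$. By Lemma \ref{lem:flip}(2),
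\[\la\ell\phi_1,\ell'\alpha\phi_2\ra=\la\ell\phi_2,\ell'\alpha'\phi_1\ra\qquad\text{for all }\phi_1,\phi_2\in\omega.\]
The maps $\ell$ and $\ell'\alpha$ are surjective. Hence the left hand side vanishes for all $\phi_2$ exactly when $\ell\phi_1=0$, and the right hand side does so exactly when $\ell'\alpha'\phi_1=0$. Thus $\ker\ell=\ker(\ell'\alpha')$ is independent of $\ell$, and the theorem follows from Schur's lemma.
\end{proof}

\begin{remark}
When $E=F$, one cannot always replace $\Or(V)$ by $\SO(V)$. Take $\dim W=2$ and let $V^+$ be an anisotropic plane, so that $\SO(V)$ is trivial. If $\sigma$ is the theta lift of a two dimensional irreducible representation of $\Or(V^+)$, then $\Hom_{G(W)}(\Omega_{V^+,W},\sigma)$ has dimension two.
\end{remark}

\section{Proof of Theorem \ref{thm:dist}}\label{sec:proof}

\subsection{An auxiliary computation}

Let $M=V\oplus W$, with the orthogonal sum of the two forms. Let $J$ be the operator equal to $1$ on $V$ and to $-1$ on $W$. A vector of $M$ is homogeneous if it lies in $V$ or in $W$. An operator is even if it commutes with $J$, and odd if it anticommutes with $J$.

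To $x\in\Hom_E(V,W)$ we attach the odd operator $D_x$, which equals $x$ on $V$ and $x^*$ on $W$. It depends $F$-linearly on $x$, and $D_{gx}=gD_xg^{-1}$ for $g\in G$. The identities \eqref{eq:adjoint} become
\begin{equation}\label{eq:D}
\la D_xu,u'\ra=\la Ju,D_xu'\ra,\qquad u,u'\in M.
\end{equation}
In this subsection we fix $x\in\cN$ and write $D=D_x$, which is nilpotent. The next lemma is a rational form of the classification by $ab$-diagrams (\textit{cf}. \cite{KP}). We include a proof, since we need the explicit basis.

\begin{lemma}\label{lem:normal}
There are a finite set $I$ with an involution $a\mapsto a'$, integers $k_a=k_{a'}\geq0$, and homogeneous vectors $e_a\in M$ with the following properties.
\begin{enumerate}
\item The vectors $D^je_a$, with $a\in I$ and $0\leq j\leq k_a$, form a basis of $M$, and $D^{k_a+1}e_a=0$.
\item We have $\la D^ie_a,D^je_b\ra\neq0$ if and only if $b=a'$ and $i+j=k_a$. If $a\neq a'$, the non-zero values are $\pm1$.
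\item If $a=a'$, then $k_a$ is even. If $k_a$ is even and $D^{k_a/2}e_a\in V$, then $a=a'$.
\end{enumerate}
Moreover, $G$ has finitely many orbits on $\cN$.
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the affine space of even operators $h\in\End_E(M)$ such that $[h,D]=2D$ and $h=[D,f]$ for some odd $f$. It is not empty: if $(D,h_0,f_0)$ is an $\mathfrak{sl}_2$-triple, we can take the even part of $h_0$ and the odd part of $f_0$.

Define $R^\dagger$ by $\la Ru,u'\ra=\la u,R^\dagger u'\ra$. This operation reverses products, preserves parity, and is an involution on even operators. By \eqref{eq:D}, $D^\dagger=JD$. Applying $\dagger$ to the two relations for $h\in\mathcal A$, we find
\[[-h^\dagger,D]=2D,\qquad -h^\dagger=[D,f^\dagger J].\]
So $-h^\dagger\in\mathcal A$. Replacing $h$ by $\frac12(h-h^\dagger)$, we may assume that $h^\dagger=-h$.

By Morozov's lemma \cite[Ch. VIII, \S 11.2]{Bou}, $D$ and $h$ belong to an $\mathfrak{sl}_2$-triple. Let $M_i$ be the eigenspace of $h$ for the integer $i$. It is stable under $J$, and $\la M_i,M_j\ra=0$ unless $i+j=0$. For $k\geq 0$ put $P_k=M_{-k}\cap\ker D^{k+1}$, which is also stable under $J$. The representation theory of $\mathfrak{sl}_2$ gives
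\[M=\bigoplus_{k\geq0}\bigoplus_{j=0}^kD^jP_k,\]
with $D^k$ injective on $P_k$. For homogeneous $p\in P_k$ and $p'\in P_l$, \eqref{eq:D} gives
\begin{equation}\label{eq:move}
\la D^ip,D^jp'\ra=\pm\la p,D^{i+j}p'\ra=\pm\la D^{i+j}p,p'\ra,
\end{equation}
with signs that depend only on $i$, $j$ and the parity of $p$. This vanishes unless $2(i+j)=k+l$ and $i+j\leq\min(k,l)$, that is, unless $k=l=i+j$. Hence the form $b_k(p,p')=\la p,D^kp'\ra$ is non-degenerate on $P_k$.

If $k$ is odd, $b_k$ vanishes on each of $P_k\cap V$ and $P_k\cap W$, and puts them in duality. We choose dual bases. If $k$ is even, these two subspaces are orthogonal for $b_k$, and on each of them $b_k(p,p')=\pm\la D^{k/2}p,D^{k/2}p'\ra$. This form is Hermitian on the subspace that $D^{k/2}$ sends into $V$, and skew-Hermitian on the other one. We choose an orthogonal basis of each, except for the second one when $E=F$, where we choose a symplectic basis. Let the $e_a$ be all these basis vectors, and let $e_{a'}$ be the one that pairs non-trivially with $e_a$. Then (1), (2) and (3) hold.

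By \eqref{eq:move}, the Gram matrix of the basis is determined by the involution, the integers $k_a$, the parities of the $e_a$, and the numbers $\la e_a,D^{k_a}e_{a'}\ra$. For $a\neq a'$ these numbers are $\pm1$. For $a=a'$ they satisfy $\bar c=\pm c$, and rescaling $e_a$ multiplies them by an arbitrary $z\bar z$ with $z\in E^\times$. So they can be taken in a fixed finite set. If two nilpotent elements have the same data, the linear map matching their bases lies in $G$ and carries one element to the other. This proves the last assertion.
\end{proof}

We fix such a basis, and give $D^je_a$ the weight $2j-k_a$. Let $V_i$ be the span of the basis vectors of weight $i$ that lie in $V$. We use $V_{\geq0}$ and $V_{>0}$ with the obvious meaning. By Lemma \ref{lem:normal}(2), the orthogonal complement of $V_{\geq0}$ in $V$ is $V_{>0}$.

It is known from \cite{LST} that the stabilizer $\breve G_x$ of $x$ is not contained in $G$. We need the following more precise statement.

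\begin{lemma}\label{lem:compact}
There are a compact subgroup $K_x\subset G\cap\breve G_x$ and an involution $\gamma_x\in\breve G_x\smallsetminus G$ normalizing $K_x$, such that both preserve every $V_i$, and $\gamma_x$ preserves every $K_x$-orbit in $V_0$.
\end{lemma}

\begin{proof}
Given signs $s_a$, let $\gamma$ be the conjugate-linear map of $M$ determined by $\gamma e_a=s_ae_a$ and $\gamma D=D\gamma J$. It multiplies each basis vector by a sign, and $\gamma x=x\gamma$ on $V$. We claim that the $s_a$ can be chosen so that the sesquilinear form
\[\beta(u,u')=\la\gamma u,\gamma u'\ra-\la u',u\ra\]
vanishes. For homogeneous $u$ and $u'$ we have $\beta(u',u)=\pm\overline{\beta(u,u')}$. Moreover, \eqref{eq:D} gives
\[\beta(Dv,w)=-\beta(v,Dw),\qquad\beta(Dw,v)=\beta(w,Dv)\qquad(v\in V,\ w\in W).\]
By Lemma \ref{lem:normal}(2), it is therefore enough to make $\beta(D^ie_a,D^{k_a-i}e_{a'})$ vanish for one $i$, and one $a$ in each set $\{a,a'\}$. If $a=a'$, this is automatic for $i=k_a/2$. If $a\neq a'$, the two terms defining $\beta(e_a,D^{k_a}e_{a'})$ are $\pm1$, and we choose $s_{a'}$ so that they cancel. This proves the claim, and we put $\gamma_x=(\gamma|_V,\gamma|_W,-1)$.

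Let $K_x$ be the product of one copy of $E^1$ for each $a$ with $a=a'$. This copy acts by scalars on the vectors $D^je_a$ and trivially on the other basis vectors. Then $K_x$ lies in $G$, fixes $x$, and is normalized by $\gamma_x$. The basis of $V_0$ consists of vectors $D^{k_a/2}e_a$, and for these $a=a'$ by Lemma \ref{lem:normal}(3). So $K_x$ multiplies the coordinates on $V_0$ by arbitrary elements of $E^1$, while $\gamma_x$ sends each coordinate $z$ to $\pm\bar z\in E^1z$.
\end{proof}

For $v\in V$, let $S_v$ be the self-adjoint operator $u\mapsto\la u,v\ra v$ of $V$. One checks that $S_{gv}=gS_vg^{-1}$ for all $(g,\delta)\in\breve\Un(V)$, and that $\det(1+\lambda S_v)=1+\lambda\la v,v\ra$ for $\lambda\in F$.

\begin{proposition}\label{prop:key}
Let $v\in V$, and suppose that $xS_v=Y'x-xY$ for some $Y\in\fu(V)$ and $Y'\in\fu(W)$. Then $v\in V_{\geq0}$.
\end{proposition}

\begin{proof}
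Extend $S_v$ by zero on $W$. Since $(xS_v)^*=S_vx^*$, the hypothesis gives
\[DS_v+S_vD=D_{xS_v}=[Y\oplus Y',D].\]
Let $C\in\End_E(M)$ be any operator commuting with $D$. Multiplying by $C$ and taking traces, we get
\begin{equation}\label{eq:trace}
0=\tr\big(C(DS_v+S_vD)\big)=2\,\tr(CDS_v)=2\la CDv,v\ra.
\end{equation}

Suppose that $v\notin V_{\geq0}$, and let $v_{-l}$, with $l\geq1$, be its non-zero component of lowest weight. Choose a basis vector $D^ie_a$ that occurs in $v_{-l}$ with a coefficient $z\neq0$. Thus $2i+l=k_a$. Define $C$ by
\[C(D^je_a)=D^{j+l-1}e_{a'},\qquad C(D^je_b)=0\quad\text{for }b\neq a.\]
It commutes with $D$, because $l\geq1$ and $k_{a'}=k_a$. The operator $CD$ raises weights by $2l$. Since all the components of $v$ have weight at least $-l$, only $v_{-l}$ contributes to $\la CDv,v\ra$. By Lemma \ref{lem:normal}(2),
\[\la CDv,v\ra=\la zD^{i+l}e_{a'},v_{-l}\ra=z\bar z\,\la D^{i+l}e_{a'},D^ie_a\ra\neq0.\]
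This contradicts \eqref{eq:trace}.
\end{proof}

\subsection{First reduction: the nilpotent cone}

We prove Theorem \ref{thm:dist} by induction on $\dim V$, for all $W$ at once. There is nothing to prove if $V=0$. We assume the theorem for Hermitian spaces of smaller dimension, and write $\cD^-=\cD(\Hom_E(V,W)\times V)^-$.

\begin{proposition}\label{prop:nilp}
Every element of $\cD^-$ is supported on $\cN\times V$.
\end{proposition}

\begin{proof}
Let $Y\in\fu(V)$ and $(g,-1)\in\breve\Un(V)$. The characteristic polynomials of $-Y$ and of $gYg^{-1}$ are both conjugate to that of $Y$. Hence the characteristic polynomial of $x^*x$ is $\breve G$-invariant. Fix a monic polynomial $P(t)=t^nQ(t)$, with $Q(0)\neq0$ and $d=\deg Q>0$, and let $Z_P$ be the set of $x$ for which $x^*x$ has characteristic polynomial $P$. By Lemma \ref{lem:tools}(1), applied to the complement of $\cN\times V$, it suffices to show that $\cD(Z_P\times V)^-=0$.

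For $x\in Z_P$, put $V'=\ker Q(x^*x)$ and $W'=\ker Q(xx^*)$. Let $V''$ and $W''$ be the generalized kernels of $x^*x$ and $xx^*$. These operators are skew-adjoint, so $V=V'\oplus V''$ and $W=W'\oplus W''$ are orthogonal decompositions. Accordingly $x=x'\oplus x''$, where $x':V'\to W'$ is bijective and $x'':V''\to W''$ is nilpotent.

The map $x\mapsto(V',W')$ is continuous and equivariant, with values in the space of pairs of non-degenerate subspaces of dimension $d$. The isometry class of a non-degenerate form is locally constant, so by Witt's theorem the orbits in this space are open. The stabilizer of $(V',W')$ is the fibre product of the groups $\breve G'$ and $\breve G''$ attached to $(V',W')$ and $(V'',W'')$, and it is unimodular. The corresponding fibre of $Z_P\times V$ is
\[(Z'\times V')\times(\cN''\times V'').\]
Here $\cN''$ is the nilpotent cone of $\Hom_E(V'',W'')$, and $Z'$ is the set of $x'\in\Hom_E(V',W')$ for which $x'^*x'$ has characteristic polynomial $Q$. By induction, $\cD(\cN''\times V'')^-=0$. By parts (2) and (3) of Lemma \ref{lem:tools}, it remains to show that $\cD(Z'\times V')^-=0$.

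Consider the map $\mu(y)=y^*y$, from the set of bijections $y:V'\to W'$ to $\fu(V')$. We have $\la u,\mu(y)u'\ra=\la yu,yu'\ra$. So the non-empty fibres of $\mu$ are principal homogeneous spaces under $\Un(W')$. Its image consists of the invertible $Y$ for which the form $\la u,Yu'\ra$ is isometric to $W'$, and is therefore open and closed in the set of invertible elements. Moreover $\mu$ is a submersion, because for $Y_1\in\fu(V')$ its differential at $y$ sends $\frac12y\,\mu(y)^{-1}Y_1$ to $Y_1$.

It follows that $\mu(Z')$ is closed in $\fu(V')$, and that $Z'\to\mu(Z')$ is a locally trivial principal $\Un(W')$-bundle. Integration along the fibres is $\breve G'$-equivariant, and identifies the $\Un(W')$-coinvariants of $C_c^\infty(Z'\times V')$ with $C_c^\infty(\mu(Z')\times V')$. Hence
\[\cD(Z'\times V')^-\simeq\cD(\mu(Z')\times V')^-\subset\cD(\fu(V')\times V')^-,\]
and the last space vanishes by Theorem \ref{thm:AGRS}.
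\end{proof}

\subsection{Second reduction: the support along an open orbit}

From now on we suppose that $\cD^-\neq0$. Let $\cZ\subset\cN$ be the closure of the set of $y$ such that $(y,v)\in\supp(T)$ for some $v\in V$ and some $T\in\cD^-$. Every element of $\cD^-$ is then a distribution on $\cZ\times V$.

Since $F$ has characteristic zero, the $G$-orbit of any $y$ is a locally closed analytic submanifold, whose tangent space at $y$ is $\{Y'y-yY:Y\in\fu(V),\,Y'\in\fu(W)\}$. By Lemma \ref{lem:normal}, $\cZ$ is a finite union of such orbits, so one of them is open in $\cZ$. Call it $\cO$, fix $x\in\cO$, and use the grading of $V$ attached to $x$. By Lemma \ref{lem:compact}, $\cO$ is stable under $\breve G$, so $\cO\simeq\breve G/\breve G_x$.

\begin{proposition}\label{prop:support}
If $T\in\cD^-$ and $(x,v)\in\supp(T)$, then $v\in V_{\geq0}$.
\end{proposition}

\begin{proof}
Let $\mathcal B\subset F$ be a compact open set containing $\la v,v\ra$. The set
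\[\mathcal U=\{(y,u)\in\Hom_E(V,W)\times V:\la u,u\ra\in \mathcal B\}\]
is open, closed and $\breve G$-stable. Let $\lambda\in F$ be so small that $1+\lambda b\neq0$ for all $b\in \mathcal B$. Then
\[\rho_\lambda(y,u)=\big(y(1+\lambda S_u),u\big)\]
is a homeomorphism of $\mathcal U$ that commutes with $\breve G$. We restrict $T$ to $\mathcal U$, push it forward by $\rho_\lambda$, and extend by zero. This gives an element of $\cD^-$ whose support contains $(x+\lambda xS_v,v)$. By the definition of $\cZ$, we have $x+\lambda xS_v\in\cZ$.

Since $\cO$ is open in $\cZ$, it follows that $x+\lambda xS_v\in\cO$ for all sufficiently small $\lambda$. Thus $xS_v$ is tangent to $\cO$ at $x$, and Proposition \ref{prop:key} applies.
\end{proof}

\subsection{Third reduction: the weight zero space}

Since $\cO$ is open in $\cZ$, some $T\in\cD^-$ has a non-zero restriction to $\cO\times V$. By Lemma \ref{lem:tools}(2), this restriction corresponds to a non-zero distribution $T_0$ on $V$, on which $\breve G_x$ acts through $\delta\Delta$. By Proposition \ref{prop:support}, $T_0$ is supported on $V_{\geq0}$.

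The group $\breve G$ preserves the symmetric form $\tr_{E/F}\la u,v\ra$ on $V$, so it commutes with the Fourier transform
\[\widehat f(v)=\int_Vf(u)\,\psi(\tr_{E/F}\la u,v\ra)\,du.\]
Hence the Fourier transform of $T$ in the second variable also lies in $\cD^-$, and it corresponds to $\widehat{T_0}$. By Proposition \ref{prop:support} again, $\widehat{T_0}$ is supported on $V_{\geq0}$. This means that $T_0$ is invariant under translation by $V_{\geq0}^\perp=V_{>0}$. So there is a non-zero distribution $T_1$ on $V_0$ such that
\[T_0(f)=T_1\Big(v_0\mapsto\int_{V_{>0}}f(v_0+u)\,du\Big).\]

Let $K_x$ and $\gamma_x$ be as in Lemma \ref{lem:compact}. They generate a compact group which preserves $V_0$ and $V_{>0}$. This group preserves the Haar measure of $V_{>0}$, and the positive character $\Delta$ is trivial on it. Therefore $T_1$ is $K_x$-invariant and $\gamma_xT_1=-T_1$.

Let $f\in C_c^\infty(V_0)$, and let $f^\circ$ be its average over $K_x$. Since $\gamma_x$ preserves every $K_x$-orbit in $V_0$, it fixes $f^\circ$. Thus
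\[T_1(f)=T_1(f^\circ)=-T_1(f^\circ),\]
and $T_1=0$. This contradiction shows that $\cD^-=0$, and completes the proof of Theorem \ref{thm:dist}.\qed

\section{An application to Bessel and Fourier--Jacobi models}

\subsection{The models}\label{ss:models}

Let $X_0\subset X$ be $\varepsilon$-Hermitian spaces of one of the following two kinds, where $r\geq0$:
\begin{itemize}
\item $\varepsilon=1$ and $X=X_0\oplus\HH^r\oplus L$, with $L$ a line (the Bessel case);
\item $\varepsilon=-1$ and $X=X_0\oplus\HH^r$ (the Fourier--Jacobi case).
\end{itemize}
Let $N$ be the unipotent radical of the parabolic subgroup of $G(X)$ that stabilizes a complete flag in a maximal isotropic subspace of $\HH^r$, and put $H=G(X_0)\ltimes N$. Let $\nu$ be any of the representations of $H$ defined in \cite[\S 12]{GGP}. It is a character in the Bessel case, and is built from a Weil representation in the Fourier--Jacobi case. If $r=0$, then $H=G(X_0)$, and $\nu$ is respectively trivial or the Weil representation attached to $X$ and a Hermitian line.

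\begin{definition}
For representations $A$ of $G(X)$ and $B$ of $G(X_0)$ of finite length, we put
\[m(A,B)=\dim\Hom_H(A\otimes B\otimes\nu^\vee,\CC).\]
\end{definition}

In what follows, a big theta lift always means the big theta lift of an irreducible representation of $G(X')$, for some space $X'$ of the opposite sign.

\begin{theorem}\label{thm:models}
If one of $A$ and $B$ is irreducible and the other is a big theta lift, then $m(A,B)\leq1$.
\end{theorem}

\subsection{The basic cases}

\begin{proposition}\label{prop:basic}
Theorem \ref{thm:models} holds in the Fourier--Jacobi case with $r=0$, and in the Bessel case with $r=0$ when $A$ is the big theta lift.
\end{proposition}

\begin{proof}
By the definition of the big theta lifts and \eqref{eq:tensor},
\begin{equation}\label{eq:seesaw}
\begin{aligned}
\Hom_{G(V)}(\Theta_{V\oplus L}(\sigma),\pi)&\simeq\Hom_{G(V)\times G(W)}(\Omega_{V\oplus L,W},\pi\boxtimes\sigma)\\
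&\simeq\Hom_{G(W)}(\Theta_W(\pi)\otimes\Omega_{L,W},\sigma).
\end{aligned}
\end{equation}
These spaces have dimension at most one by Theorem \ref{thm:weil}. In the Bessel case we have $A=\Theta_{V\oplus L}(\sigma)$, and we take $\pi=B^\vee$. In the Fourier--Jacobi case $A$ and $B$ play the same role, so we may assume that $A=\Theta_W(\pi)$, and we take $\sigma=B^\vee$. Rescaling the additive character amounts to rescaling the form on $L$. So we can choose $L$ and its splitting character in such a way that $\Omega_{L,W}=\nu^\vee$.
\end{proof}

\subsection{The case of arbitrary corank}

For a representation $\tau$ of $\GL_k(E)$ and a representation $B$ of $G(X_0)$, we write $\tau\rtimes B$ for the normalized parabolic induction to $G(X_0\oplus\HH^k)$. For genuine representations of a metaplectic group, $\tau$ is twisted by a Weil factor as usual. Below, $\tau$ is always irreducible and supercuspidal, and its inertial class is the set of its unramified twists.

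For each $k\geq1$ there are infinitely many inertial classes. If $B$ is irreducible, then each of them contains a $\tau$ for which $\tau\rtimes B$ is irreducible. This is the generic irreducibility of parabolic induction (\textit{cf}. \cite{Sau}), which is used for the same groups in \cite[\S\S 15--16]{GGP}. We also need the following two known facts.

\begin{lemma}[Gan--Gross--Prasad]\label{lem:GGP}
Let $A$ and $B$ be of finite length. The following equalities hold for all $\tau$ outside finitely many inertial classes.
\begin{enumerate}
\item In the Bessel case, with $k=r+1$, we have $m(A,B)=m(\tau\rtimes B,A)$. The right hand side refers to the pair $X\subset X_0\oplus\HH^{r+1}$, of corank one.
\item In the Fourier--Jacobi case, with $k=r\geq1$, we have $m(A,B)=m(A,\tau\rtimes B)$. The right hand side refers to a Fourier--Jacobi model of corank zero on $G(X)$.
\end{enumerate}
\end{lemma}

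\begin{proof}
These are Theorems 15.1 and 16.1 of \cite{GGP}. They are stated there for irreducible $A$ and $B$, so we recall why this is not needed. The proofs in \textit{loc.cit.} give, for any $B$, an exact sequence of $G(X)$-modules
\[0\to R'\to R\to R''\to0.\]
Here $R$ is the restriction of $\tau\rtimes B$ in case (1), and its tensor product with a Weil representation in case (2). The module $R'$ is compactly induced from the representation $B\otimes\nu^\vee$ of $H$. The module $R''$ is zero, or is parabolically induced from a representation on which a factor $\GL_k(E)$ of the Levi subgroup acts through a fixed twist of $\tau$.

Since $A$ has finite length, $R''$ and $A^\vee$ have no Bernstein component in common once $\tau$ avoids finitely many inertial classes. Then $\Hom_{G(X)}(R,A^\vee)=\Hom_{G(X)}(R',A^\vee)$, and the lemma follows from Frobenius reciprocity.
\end{proof}

\begin{lemma}[Kudla]\label{lem:Kudla}
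Let $X_0'$ have the sign opposite to that of $X_0$, let $\pi$ be an irreducible representation of $G(X_0')$, and let $k\geq1$. There is a permutation $\tau\mapsto\tau^\natural$ of the supercuspidal representations of $\GL_k(E)$, compatible with inertial classes, with the following property. If $\tau$ lies outside at most one inertial class and $\tau\rtimes\pi$ is irreducible, then
\[\Theta_{X_0\oplus\HH^k}(\tau\rtimes\pi)\simeq\tau^\natural\rtimes\Theta_{X_0}(\pi).\]
\end{lemma}

\begin{proof}
Let $\Omega_0$ and $\Omega$ be the Weil representations for $(X_0',X_0)$ and $(X_0'\oplus\HH^k,X_0\oplus\HH^k)$. Let $R(\Omega)$ be the normalized Jacquet module of $\Omega$ for the Levi subgroup $\GL_k(E)\times G(X_0')$. By Frobenius reciprocity, $\Theta_{X_0\oplus\HH^k}(\tau\rtimes\pi)$ is the multiplicity space of the largest $(\tau\boxtimes\pi)$-isotypic quotient of $R(\Omega)$.

By Kudla's theorem (\cite{KuLocal}; see also \cite[\S 5]{AtG}), $R(\Omega)$ has a filtration with quotients $R^0,\dots,R^k$ of the following shape. For $a<k$, the $\GL_k(E)$-module $R^a$ is parabolically induced from a representation of $\GL_{k-a}(E)\times\GL_a(E)$, on which the first factor acts by an unramified twist of $\chi\circ\det$. The character $\chi$ depends only on the splitting data. The module $R^k$ is parabolically induced, from $\GL_k(E)\times G(X_0)$ to $G(X_0\oplus\HH^k)$, from $C_c^\infty(\GL_k(E))\otimes\Omega_0$. The two copies of $\GL_k(E)$ act on the first factor by translations, twisted by fixed characters.

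Unless $k=1$ and $\tau$ is an unramified twist of $\chi$, the modules $R^a$ with $a<k$ have no part in the Bernstein component of $\tau$. So only $R^k$ contributes. The largest $\tau$-isotypic quotient of the twisted regular representation has the form $\tau\boxtimes\tau^\natural$, which defines $\tau^\natural$. Taking isotypic quotients commutes with parabolic induction in the other member of the pair, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:models}]
By Proposition \ref{prop:basic}, we may assume $r\geq1$ in the Fourier--Jacobi case. Let $k$ be as in Lemma \ref{lem:GGP}.

Suppose first that $A$ is irreducible and $B=\Theta_{X_0}(\pi)$. Choose $\tau$ such that $\tau\rtimes\pi$ is irreducible, Lemma \ref{lem:Kudla} applies to $\tau$, and Lemma \ref{lem:GGP} applies to $\tau^\natural$. Then $B_1=\tau^\natural\rtimes B$ is a big theta lift. The number $m(A,B)$ equals $m(B_1,A)$ in the Bessel case and $m(A,B_1)$ in the Fourier--Jacobi case. Both are at most one by Proposition \ref{prop:basic}.

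Suppose now that $A$ is a big theta lift and $B$ is irreducible. Choose $\tau$ such that $\tau\rtimes B$ is irreducible and Lemma \ref{lem:GGP} applies. In the Fourier--Jacobi case, $m(A,B)=m(A,\tau\rtimes B)\leq1$ by Proposition \ref{prop:basic}. In the Bessel case, $m(A,B)=m(\tau\rtimes B,A)\leq1$ by the previous paragraph.
\end{proof}

\subsection{Two consequences}

Recall that a representation is compact if its matrix coefficients have compact support. When the centre of the identity component is compact, this is the same as being supercuspidal.

\begin{corollary}\label{cor:factors}
Let $A_1,\dots,A_n$ be the composition factors, with repetitions, of a big theta lift to $G(X)$. For every irreducible compact representation $B$ of $G(X_0)$,
\[\sum_{i=1}^nm(A_i,B)\leq1.\]
\end{corollary}

\begin{proof}
We have $\Hom_H(A\otimes B\otimes\nu^\vee,\CC)=\Hom_{G(X_0)}((A\otimes\nu^\vee)_N,B^\vee)$. Taking $N$-coinvariants is exact and $B^\vee$ is injective, so this is an exact functor of $A$. The result follows from Theorem \ref{thm:models}.
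\end{proof}

\begin{corollary}\label{cor:SO}
Suppose that $E=F$.
\begin{enumerate}
\item If $\dim V>\dim W$, Theorem \ref{thm:weil} holds with $\SO(V)$ in place of $\Or(V)$, and Theorem \ref{thm:models} holds for big theta lifts from $\SO(V)$ to $G(W)$.
\item In the Bessel case, let $B$ be a big theta lift from $G(W)$ to $\Or(X_0)$, with $\dim X_0\geq\dim W+2$. Then, for every irreducible representation $A_0$ of $\SO(X)$,
\[\dim\Hom_{H\cap\SO(X)}(A_0\otimes B\otimes\nu^\vee,\CC)\leq1.\]
\end{enumerate}
\end{corollary}

\begin{proof}
The conservation relation \cite{SZ} says that the dimensions of the first symplectic spaces to which $\pi$ and $\pi\otimes\det$ lift add up to $2\dim V$. Hence, if $\dim V>\dim W$, at most one of $\Theta_W(\pi)$ and $\Theta_W(\pi\otimes\det)$ is non-zero.

Let $\pi_0$ be an irreducible representation of $\SO(V)$. Then $\Ind_{\SO(V)}^{\Or(V)}\pi_0$ is either irreducible or of the form $\pi\oplus(\pi\otimes\det)$. By Frobenius reciprocity and the above, in both cases the big theta lift of $\pi_0$ equals $\Theta_W(\pi)$ for an irreducible representation $\pi$ of $\Or(V)$. Together with \eqref{eq:seesaw}, this proves (1).

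The dimension in (2) is $m(\Ind_{\SO(X)}^{\Or(X)}A_0,B)$. By Theorem \ref{thm:models}, it suffices to show that $m(A,B)$ and $m(A\otimes\det,B)$ cannot both be non-zero, for an irreducible representation $A$ of $\Or(X)$. Choose $\tau$ in the first part of the proof of Theorem \ref{thm:models} so that it works for both. Then $B_1$ is a big theta lift from $G(W_1)$, where $W_1=W\oplus\HH^{r+1}$. If both multiplicities were non-zero, \eqref{eq:seesaw} would show that $\Theta_{W_1}(A^\vee)$ and $\Theta_{W_1}(A^\vee\otimes\det)$ are both non-zero. This is impossible, because
\[\dim X=\dim X_0+2r+1>\dim W+2r+2=\dim W_1.\qedhere\]
\end{proof}

\end{document}
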